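\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\heq}{\overset{\mathcal H}{=}}
\newcommand{\dd}{\mathrm d}
\newcommand{\sK}{\mathsf K}
\newcommand{\sB}{\mathsf B}
\newcommand{\sX}{\mathsf X}
\newcommand{\sL}{\mathsf L}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Generalised focusing theorem and horizon entropy\\ without the higher-spin focusing condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a linearly perturbed Killing horizon, matter fields of spin two and higher add a term of indefinite sign to the generalised Raychaudhuri equation. The known focusing theorem and the Wall entropy require this term to vanish. I show that the matter field equations absorb it into the entropy whenever a shock-wave operator on the bifurcation surface is invertible, and I give the exact criterion when it is not. The resulting expansion and entropy are determined by the fields at a single cut of the horizon. They obey the focusing theorem and the first and second laws. For wave-type fields of any rank, the criterion holds for all but finitely many masses. In ghost-free bimetric gravity the higher-spin focusing condition fails and no pointwise local expansion exists. Nevertheless, the new theorem holds on every stable horizon of a proportional background, and the entropy is a sum of two horizon areas. An explicit de Sitter solution shows that the exceptional cases are real failures of focusing.
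\end{abstract}

\section{Introduction}\label{sec:intro}

In General Relativity, a single equation explains both why positive energy focuses light and why horizon entropy grows. For linear perturbations of a Killing horizon, this survives in every diffeomorphism-invariant theory (DIT) of a metric, scalars and vectors. There is a generalised expansion $\Theta$ that obeys
\begin{equation}\label{eq:focus}
 \partial_v\Theta\heq-2\pi T_{vv},
\end{equation}
where $v$ is an affine parameter and $T_{ab}$ is an external source. The integral of $\Theta$ over a cut is the rate of change of the Wall entropy \cite{Wall,Current,BDK,WallYan}.

Fields of spin $s\geq2$ spoil this equation. Yan found that they contribute an extra term $\mathcal L_\xi\mathcal P_2$ of indefinite sign. He recovered \eqref{eq:focus} by imposing the \emph{higher-spin focusing condition} $\mathcal L_\xi\mathcal P_2=0$, and conjectured that physically consistent theories must satisfy it \cite{YanHS,YanRev}. This leaves several questions. Can light focus when the condition is violated? If so, what is the entropy? What exactly distinguishes the cases in which focusing fails?

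In this paper I answer these questions by using the higher-spin field equations. Modulo $v$-derivatives, those of boost weight at least two form a finite, closed system on the bifurcation surface, with an operator $\sK$. The indefinite term is given by a second operator $\sB$ acting on the same variables. The results are as follows.
\begin{enumerate}
\item In any DIT with finitely many tensor fields, \eqref{eq:focus} is a linear consequence of the matter equations if and only if $\sB=\sX\sK$ for some $\sX$. There is then an entropy that obeys the first and second laws and reduces to Wald's in equilibrium (Theorems~\ref{thm:focus} and~\ref{thm:entropy}). An identically vanishing indefinite term is the case $\sX=0$.
\item For wave-type fields of any rank, $\sK$ is invertible for all but finitely many masses. At the remaining masses, its zero modes decide whether an expansion exists (Theorem~\ref{thm:wave}).
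\item Ghost-free bimetric gravity violates the higher-spin focusing condition. Its Schwarzschild and subextremal Kerr horizons still obey the new theorem, for every positive graviton mass (Theorem~\ref{thm:bi}).
\end{enumerate}
The expansion constructed here is local in $v$, but it can be non-local along the cut. Theorem~\ref{thm:bi} shows that this cannot be avoided.

The closest earlier work is \cite{YanHS}, whose off-shell identity is rederived as Lemma~\ref{lem:GLRE}. Wang and Wang showed, for planar black holes, that high-weight horizon equations close into square systems at pole-skipping frequencies, and they constructed higher-spin shock waves \cite{WW1,WW2}. The operator $\sK$ is the analogue of the matter block of their matrix at frequency $2\pi iT$. In effective field theory, field equations and spatially non-local terms have been used to extend the second law beyond linear order \cite{HKR,DR}, and massive higher-spin fields have been treated in holographic entropy by a large-mass expansion \cite{DRWWW}. No such expansion is needed here. The Hollands--Wald--Zhang (HWZ) entropy is already known to increase for matter of any spin \cite{HWZ,VY}, but that result does not give \eqref{eq:focus} or a Wall entropy.

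\section{Light-ray focusing on perturbed Killing horizons}\label{sec:setup}

Consider a Lagrangian $L(g^{ab},R_{abcd},\varphi_A,\nabla_a)$ in $D\geq3$ dimensions that depends smoothly on finitely many derivatives. Here $\varphi_A$ denotes finitely many covariant tensor fields, of any ranks and permutation symmetries. The variation of the action is $\int(\frac12E_{ab}\delta g^{ab}+\mathcal E^A\delta\varphi_A)$.

The background is a smooth solution, invariant under a Killing field $\xi$ with a closed, connected bifurcation surface $\mathcal C$. In Gaussian null coordinates, with unit surface gravity,
\begin{equation}\label{eq:GNC}
 \dd s^2=2\,\dd u\,\dd v+u^2F\,\dd v^2+2u\omega_i\,\dd v\,\dd x^i+h_{ij}\,\dd x^i\dd x^j,
 \qquad \xi=v\partial_v-u\partial_u .
\end{equation}
The horizon $\mathcal H$ is $u=0$, with $\partial_v$ future-directed and $\partial_u$ past-directed. All cuts $\mathcal C(v)$ have the same area element $\dd A$ and covariant derivative $D_i$.

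The only gauge condition on perturbations is $\delta g_{vv}\heq0$, which keeps $\mathcal H$ null. A \emph{solution} is a smooth perturbation, defined near the cuts in some interval of $v$, with
\begin{equation}\label{eq:eom}
 \delta\mathcal E^A=0,\qquad \delta E_{ab}=T_{ab}.
\end{equation}
As in \cite{YanRev}, the source couples only to the metric. It can be any conserved symmetric tensor. The null energy condition (NEC) gives $T_{vv}\geq0$.

\medskip\noindent\textbf{Cut functionals.}
Let $\alpha$ label one of the fields $\Phi=(g,\varphi)$ together with a pattern of $u$, $v$ and spatial indices. Its boost weight $w_\alpha$ is the number of $v$ indices minus the number of $u$ indices. The \emph{horizon data} of a perturbation are
\begin{equation}
 \psi_I=\partial_u^n\,\delta\Phi_\alpha\big|_{u=0},\qquad I=(\alpha,n),\qquad w_I=w_\alpha-n,
\end{equation}
with $\delta g_{vv}|_{u=0}$ omitted. They are $v$-dependent tensor fields on $\mathcal C$, and off shell they are independent. A \emph{cut functional of weight $w$} is a finite sum
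\begin{equation}\label{eq:cut}
 Q=\sum_{I,\;k\geq0}v^{\,k+w_I-w}\,\mathsf a_{Ik}\,\partial_v^k\psi_I ,\qquad k+w_I-w\geq0 .
\end{equation}
Each $\mathsf a_{Ik}$ is a $v$-independent continuous linear map from smooth tensor fields on $\mathcal C$ to smooth tensor fields, or to numbers. We call $Q$ \emph{local} if all the $\mathsf a_{Ik}$ are differential operators. Multiplication by $v$ lowers the weight by one, and $\partial_v$ raises it by one.

Any boost-covariant linear differential expression of weight $w$ with smooth coefficients is a local cut functional. Indeed, a boost sends $\psi_I(v)$ to $\lambda^{w_I}\psi_I(\lambda v)$, so the coefficient of $\partial_v^k\psi_I$ is homogeneous of degree $k+w_I-w$. Smoothness at $v=0$ excludes negative degrees.

A \emph{generalised expansion} will mean a weight-one cut functional that obeys \eqref{eq:focus} on every solution. The restriction to a single cut is what gives \eqref{eq:focus} its content. Without it, one could simply define $\Theta$ by integrating $T_{vv}$.

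\begin{lemma}\label{lem:reduce}
A cut functional of weight $w$ has a unique decomposition
\begin{equation}\label{eq:reduce}
 Q=\partial_vQ'+\sum_{w_I\geq w}v^{\,w_I-w}\,\mathsf r_I\psi_I ,
\end{equation}
where $Q'$ is a cut functional of weight $w-1$ and the $\mathsf r_I$ are independent of $v$. If $Q$ is local, both terms are local.
\end{lemma}

\begin{proof}
Put $p=w_I-w$ and integrate $v^{k+p}\partial_v^k\psi_I$ by parts repeatedly. If $p<0$, the power of $v$ reaches zero while a derivative remains, so the term is a total derivative. If $p\geq0$, the remainder is $(-1)^k\frac{(k+p)!}{p!}v^p\psi_I$. This proves existence.

For data with compact support in $v>0$,
\begin{equation}\label{eq:moments}
 \int Q\,\dd v=\sum_{w_I\geq w}\mathsf r_I\int v^{\,w_I-w}\psi_I\,\dd v .
\end{equation}
The integrals on the right are arbitrary, so $Q$ determines the $\mathsf r_I$. The difference of two choices of $Q'$ is then constant in $v$ for all data. Cutting off the data away from a given cut shows that the constant is zero.
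\end{proof}

Only finitely many data have $w_I\geq2$, and all of them belong to higher-spin fields. Collect them into
\begin{equation}
 \Psi=\big(v^{\,w_I-2}\psi_I\big)_{w_I\geq2},
\end{equation}
a $v$-dependent section of a finite-rank bundle $\mathbb V$ over $\mathcal C$. For a symmetric rank-two field, $\Psi=\delta\varphi_{vv}$. For rank three, $\Psi=(v\,\delta\varphi_{vvv},\ \delta\varphi_{vvi},\ \partial_u\delta\varphi_{vvv})$.

\medskip\noindent\textbf{The indefinite term.}
Define $\chi_{ab}$ by $\mathcal E^A\mathcal L_\zeta\varphi_A=\mathcal E^A\zeta^b\nabla_b\varphi_A+\chi_{ab}\nabla^a\zeta^b$, and put $C_{ab}=\delta(E_{ab}-\chi_{ab})$. On solutions, $C_{ab}=T_{ab}$. Lemma~\ref{lem:reduce} defines a local weight-one functional $\Theta_*$ and a differential operator $\sB$ through
\begin{equation}\label{eq:B}
 -2\pi C_{vv}\heq\partial_v\Theta_*+\sB\Psi .
\end{equation}

\begin{lemma}[cf.\ \cite{YanHS}]\label{lem:GLRE}
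Let $\mathcal P_2=\sB\Psi$. There are local cut functionals $\varsigma_0$ and $J^i$, of weights zero and one, with $\Theta_*-v\mathcal P_2=\partial_v\varsigma_0+D_iJ^i$. Hence, off shell,
\begin{equation}\label{eq:GLRE}
 -2\pi C_{vv}\heq\partial_v\big(\partial_v\varsigma_0+D_iJ^i\big)+(v\partial_v+2)\mathcal P_2 .
\end{equation}
\end{lemma}

\begin{proof}
Diffeomorphism invariance gives the Noether identity
\[
 \nabla^a\big[(E_{ab}-\chi_{ab})\xi^b\big]=-\tfrac12E_{ab}\mathcal L_\xi g^{ab}-\mathcal E^A\mathcal L_\xi\varphi_A .
\]
Both factors in each product on the right vanish on the background, so $\nabla^a(C_{ab}\xi^b)=0$ for every perturbation. For compact support in $v>0$, integration over $u\geq0$ gives $\int_{\mathcal H}vC_{vv}\,\dd v\,\dd A=0$.

Put $\Theta_0=\Theta_*-v\mathcal P_2$. Then \eqref{eq:B} reads $-2\pi vC_{vv}=v\partial_v\Theta_0+\partial_v(v^2\mathcal P_2)$, so $\int_{\mathcal H}\Theta_0\,\dd v\,\dd A=0$. Apply Lemma~\ref{lem:reduce} to $\Theta_0$, calling the first term $\partial_v\varsigma_0$. By \eqref{eq:moments}, each $\mathsf r_I$ takes values in functions of zero integral, so its adjoint satisfies $\mathsf r_I^\dagger1=0$. Integration by parts on $\mathcal C$ then writes $\mathsf r_I\psi_I$ as a local divergence.
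\end{proof}

The last term in \eqref{eq:GLRE} is $\mathcal L_\xi\mathcal P_2$. When it is absent, $\int\varsigma_0\,\dd A$ is the first-order Wall entropy.

\section{Light-ray focusing with higher-spin fields}\label{sec:focusing}

With its indices lowered, $\delta\mathcal E$ has the same tensor type as $\delta\varphi$. Its horizon data $e_I$ therefore carry the same labels and weights as the matter data $\psi_I$. Put $\mathbf e=(v^{w_I-2}e_I)_{w_I\geq2}$. This is a local weight-two functional with values in sections of $\mathbb V$, so Lemma~\ref{lem:reduce} gives
\begin{equation}\label{eq:K}
 \mathbf e=\sK\Psi-\partial_v\Pi .
\end{equation}
Here $\Pi$ is local and of weight one, and $\sK$ is a differential operator from sections of $\mathbb V$ to sections of $\mathbb V$. The size of this square system depends on the field content, but not on the number of derivatives in $L$.

I call $\sK$ the \emph{shock-wave operator}. For a section $Z$ of $\mathbb V$, take
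\[
 \psi_I=\frac{(-\partial_v)^{w_I-2}\delta(v)}{(w_I-2)!}\,Z_I\quad(w_I\geq2),\qquad \psi_I=0\quad(w_I<2).
\]
By \eqref{eq:cut} and \eqref{eq:moments}, the $e_I$ have the same form with $Z$ replaced by $\sK Z$. A zero mode of $\sK$ is thus a shock that solves the matter equations at fixed metric, to all orders in $u$. It scales under boosts like the gravitational shock of Dray and 't~Hooft \cite{DtH}.

Say that \emph{focusing follows from the matter equations} if there is an off-shell identity
\begin{equation}\label{eq:identity}
 2\pi C_{vv}+\partial_v\Theta\heq\mathcal Y ,
\end{equation}
where $\Theta$ is a weight-one cut functional and $\mathcal Y$ is a weight-two expression of the form \eqref{eq:cut} in the $e_I$. Since $\delta\chi_{vv}$ is such an expression, using $\delta E_{vv}$ in place of $C_{vv}$ gives the same definition.

\begin{theorem}[Generalised focusing]\label{thm:focus}
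Focusing follows from the matter equations if and only if
\begin{equation}\label{eq:criterion}
 \sB=\sX\sK
\end{equation}
for a continuous linear map $\sX$ from smooth sections of $\mathbb V$ to $C^\infty(\mathcal C)$. In particular, it does so whenever $\sK$ is invertible. Given \eqref{eq:criterion}, define
\begin{equation}\label{eq:main}
 \Theta=\Theta_*+\sX\Pi,\qquad \varsigma=\varsigma_0+v\,\sX\Pi .
\end{equation}
Then every solution satisfies
\begin{equation}\label{eq:result}
 \Theta=\partial_v\varsigma+D_iJ^i,\qquad \partial_v\Theta\heq-2\pi T_{vv}.
\end{equation}
Under the NEC, $\Theta$ is therefore non-increasing along every generator.
\end{theorem}

\begin{proof}
Assume \eqref{eq:criterion}. Applying $\sX$ to \eqref{eq:K} gives
\begin{equation}\label{eq:P}
 \mathcal P_2=\sX\mathbf e+\partial_v(\sX\Pi).
\end{equation}
Inserting this in \eqref{eq:B} gives \eqref{eq:identity} with $\mathcal Y=-\sX\mathbf e$. On a solution $\mathbf e=0$, which proves the second equation in \eqref{eq:result}. For the first, Lemma~\ref{lem:GLRE} and \eqref{eq:P} give
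\[
 \partial_v\varsigma+D_iJ^i=(\Theta_*-v\mathcal P_2)+\sX\Pi+v\,\partial_v(\sX\Pi)=\Theta .
\]

Conversely, assume \eqref{eq:identity}. Apply Lemma~\ref{lem:reduce} with the $e_I$ as variables to write $\mathcal Y=\partial_v\mathcal Y'+\mathsf Y\mathbf e$. By \eqref{eq:K},
\[
 -2\pi C_{vv}=\partial_v\big(\Theta-\mathcal Y'+\mathsf Y\Pi\big)-\mathsf Y\sK\Psi .
\]
The bracket is a weight-one cut functional of the $\psi_I$. Uniqueness of the decomposition \eqref{eq:B} gives $\sB=-\mathsf Y\sK$.
\end{proof}

The indefinite term need not vanish. On shell it has become a second derivative,
\begin{equation}\label{eq:absorb}
 \mathcal L_\xi\mathcal P_2=(v\partial_v+2)\,\partial_v(\sX\Pi)=\partial_v^2\big(v\,\sX\Pi\big),
\end{equation}
which is exactly the form of a correction to the entropy density.

The expansion is invariant under linearised diffeomorphisms $\zeta$ tangent to $\mathcal H$. Such a perturbation is a solution with $T_{ab}=0$, so its $\Theta$ is constant in $v$. Cutting off $\zeta$ away from a given cut shows that the constant is zero.

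\section{Entropy of non-stationary horizons with higher-spin fields}\label{sec:entropy}

The total entropy needs only the average of \eqref{eq:criterion}. Suppose that there is a continuous linear functional $\mathsf x$ such that
\begin{equation}\label{eq:averaged}
 \int_{\mathcal C}\sB Z\,\dd A=\mathsf x(\sK Z)\quad\text{for all sections }Z .
\end{equation}
If \eqref{eq:criterion} holds, take $\mathsf x=\int\dd A\,\sX$. Define the first-order entropy by
\begin{equation}\label{eq:S}
 \delta S(v)=\int_{\mathcal C(v)}\varsigma_0\,\dd A+v\,\mathsf x(\Pi).
\end{equation}
If the background equation $\sK^\dagger W=\sB^\dagger1$ has a smooth solution, the correction can be taken to be $v\int W\cdot\Pi\,\dd A$. Its integrand is then local in the perturbation.

I use one standard result \cite{IW,HWZ,VY}. Let $\mathbf Q_\xi$ be the Noether charge and $\boldsymbol\theta$ the symplectic potential. For any perturbation with $\delta\xi=0$, the quantity $\delta S_{\rm HWZ}=2\pi\int_{\mathcal C(v)}(\delta\mathbf Q_\xi-\iota_\xi\boldsymbol\theta)$ satisfies
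\begin{equation}\label{eq:IW}
 \partial_v\delta S_{\rm HWZ}=2\pi v\int_{\mathcal C(v)}C_{vv}\,\dd A,\qquad \delta S_{\rm HWZ}(0)=\delta S_{\rm Wald}[\mathcal C].
\end{equation}

The second law also needs the usual future boundary condition. A perturbation \emph{settles down} if there is a stationary perturbation, smooth at $\mathcal C$ and with data $\psi_I^\infty$, such that
\[
 v^{k+w_I}\partial_v^k(\psi_I-\psi_I^\infty)\to0\quad\text{in }C^\infty(\mathcal C)\text{ as }v\to\infty,\quad\text{for all }k,I .
\]
This is convergence in a frame transported by $\xi$.

\begin{theorem}\label{thm:entropy}
Assume \eqref{eq:averaged}. Every solution satisfies
\begin{equation}\label{eq:S2}
 \partial_v^2\delta S=-2\pi\int_{\mathcal C(v)}T_{vv}\,\dd A,\qquad \delta S_{\rm HWZ}=(1-v\partial_v)\,\delta S .
\end{equation}
Moreover, $\delta S=\delta S_{\rm Wald}$ at the bifurcation surface, and on every cut if the perturbation is stationary. Solutions that settle down obey the first law \eqref{eq:first} and, under the NEC, the second law \eqref{eq:second}.
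\end{theorem}

\begin{proof}
Put $s_0=\int\varsigma_0\,\dd A$, $P=\int\mathcal P_2\,\dd A$ and $q=\mathsf x(\Pi)$. On solutions, \eqref{eq:K} and \eqref{eq:averaged} give $P=\partial_vq$. Integrating \eqref{eq:GLRE} over the cut and using $(v\partial_v+2)\partial_vq=\partial_v^2(vq)$ proves the first equation in \eqref{eq:S2}.

Off shell, \eqref{eq:GLRE} and \eqref{eq:IW} show that $\delta S_{\rm HWZ}$ and $(1-v\partial_v)s_0-v^2P$ have the same $v$-derivative. Both depend linearly on the perturbation near one cut, so they are equal by the cut-off argument of Lemma~\ref{lem:reduce}. Setting $v=0$ gives $\delta S(0)=\delta S_{\rm Wald}$. On solutions $-v^2P=(1-v\partial_v)(vq)$, which proves the second equation in \eqref{eq:S2}.

On a stationary perturbation, a weight-$w$ cut functional is proportional to $v^{-w}$ and smooth at $v=0$. It vanishes if $w>0$ and is constant if $w=0$. Thus $\delta S(v)=\delta S(0)$. For a perturbation that settles down, \eqref{eq:cut} now shows that $vQ\to0$ for every weight-one $Q$, including $\partial_v\delta S$. It also shows that $\delta S$ tends to the final Wald entropy.

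\smallskip\noindent\textbf{First law.} Integrate $v\,\partial_v^2\delta S$ by parts. The boundary term $v\,\partial_v\delta S$ vanishes at both ends, which leaves the flux of Killing energy:
\begin{equation}\label{eq:first}
 \frac{1}{2\pi}\big[\delta S(\infty)-\delta S(0)\big]=\int_0^\infty\!\dd v\int_{\mathcal C(v)}T_{va}\,\xi^a\,\dd A .
\end{equation}

\noindent\textbf{Second law.} Integrating $\partial_v^2\delta S$ from $v$ to infinity gives
\begin{equation}\label{eq:second}
 \partial_v\delta S=2\pi\int_v^\infty\!\dd v'\int_{\mathcal C(v')}T_{vv}\,\dd A\geq0 ,
\end{equation}
where the last step uses the NEC.
\end{proof}

On solutions that settle down, $\Theta$ and $\delta S$ are fixed by their evolution equations and late-time limits. They are therefore independent of the choice of $\sX$ or $\mathsf x$, and they agree with Wall's quantities whenever the higher-spin focusing condition holds. The second equation in \eqref{eq:S2} extends the known relation between the HWZ and Wall entropies \cite{HWZ,VY,BBK} to cases where that condition fails.

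\section{Constraints from light-ray focusing on higher-spin masses}\label{sec:wave}

How restrictive is \eqref{eq:criterion}? Call a set of matter fields \emph{wave-type} if, up to normalisation, their linearised equations are
\begin{equation}\label{eq:wave}
 \delta\mathcal E=\big(-\nabla^a\nabla_a+m^2+N^a\nabla_a+V\big)\delta\varphi+\cdots .
\end{equation}
Here $N^a$ and $V$ are background matrices, which may mix the fields and split their masses. The dots are arbitrary differential expressions in the perturbations of the metric and of any matter outside the set. An example is a kinetic term $-\frac12\nabla_a\varphi_A\nabla^a\varphi^A$ plus any interaction built from $\varphi$, the curvature and derivatives of the curvature. The background may rotate and may carry higher-spin hair.

\begin{theorem}\label{thm:wave}
\emph{(a)} Suppose that the fields with components of weight at least two are wave-type. Then $\sK$ is elliptic, and \eqref{eq:criterion} is equivalent to
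\begin{equation}\label{eq:kernel}
 \sB Z=0\quad\text{for all }Z\text{ in the finite-dimensional space }\ker\sK .
\end{equation}
For fixed $g$, $N^a$ and $V$, the operator $\sK$ is invertible for all but finitely many $m^2\geq0$.

\emph{(b)} Suppose that all the matter is wave-type. Then a generalised expansion exists if and only if \eqref{eq:kernel} holds.
\end{theorem}

Part (b) is stronger than the converse in Theorem~\ref{thm:focus}, because it assumes \eqref{eq:focus} only on actual solutions.

\begin{proof}[Proof of (a)]
In the coordinates \eqref{eq:GNC},
\begin{equation}\label{eq:box}
 g^{ab}\partial_a\partial_b=2\partial_u\partial_v+h^{ij}\partial_i\partial_j-2u\omega^i\partial_u\partial_i+u^2(\omega^i\omega_i-F)\partial_u^2 .
\end{equation}
Apply $\partial_u^n$ to the $\alpha$ component of \eqref{eq:wave} and set $u=0$. The dots contain no data of weight at least two, so they do not contribute to $\sK$. The remaining terms with two spatial derivatives are
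\[
 -\sum_{k=0}^{n}\binom nk\big(\partial_u^{\,n-k}h^{ij}\big)\,\partial_i\partial_j\psi_{\alpha,k}.
\]
Thus $\sK=\sK_0+m^2$, where the principal symbol of $\sK_0$ is $h^{ij}p_ip_j$ times the identity plus a part that is strictly triangular in $n$. Hence $\sK$ is elliptic.

Since $\mathcal C$ is closed, $\ker\sK$ is finite-dimensional. There is also a continuous generalised inverse $\mathsf G$ such that $1-\mathsf G\sK$ projects onto $\ker\sK$. Condition \eqref{eq:kernel} then gives \eqref{eq:criterion} with $\sX=\sB\mathsf G$. The reverse implication is immediate.

Now rescale the components with $n$ transverse derivatives by $\eta^n$. This multiplies the off-diagonal blocks of the symbol by positive powers of $\eta$, so the conjugated operator is strongly elliptic for small $\eta$. G\aa rding's inequality for it and its adjoint shows that $\sK_0+m^2$ is invertible for all $m^2$ above some $m_0^2$. The inverse is compact on $L^2$, so $\sK_0$ has discrete spectrum. Only finitely many eigenvalues lie in $[-m_0^2,0]$.
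\end{proof}

\begin{proof}[Proof of (b)]
Sufficiency follows from (a). For necessity, let $\sK Z=0$. We construct a solution with $\delta g=0$ on which every weight-one functional vanishes at two cuts, while the integral of $-2\pi T_{vv}$ between them is $\sB Z$. Choose a globally hyperbolic neighbourhood $\mathcal N$ of $\mathcal C$ inside the coordinate patch. Take $0<a<b$ small enough that $\mathcal N$ contains all cuts with $0\leq v\leq b$.

\emph{Step 1: function spaces.} Let $\mathscr F_w$ consist of the smooth $v$-dependent tensor fields $y$ on $\mathcal C$ that vanish for $v\leq a$ and satisfy the following condition.
\begin{itemize}
\item If $w\leq0$, then for $v\geq b$, $y$ is a polynomial in $v$ of degree at most $-w$.
\item If $w\geq1$, then $y=0$ for $v\geq b$, and $\int v^jy\,\dd v=0$ for $0\leq j\leq w-2$.
\end{itemize}
Integration by parts shows that $\partial_v:\mathscr F_w\to\mathscr F_{w+1}$ is a bijection. Multiplication by $v$ maps $\mathscr F_w$ into $\mathscr F_{w-1}$. So if every $\psi_I$ lies in $\mathscr F_{w_I}$, then every weight-$w$ cut functional lies in $\mathscr F_w$.

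\emph{Step 2: a smooth shock.} For $w_I\geq2$, choose $\rho_I\in C_c^\infty(a,b)$ with $\int v^j\rho_I\,\dd v=\delta_{j,\,w_I-2}$ for $0\leq j\leq w_I-2$. Put $\psi_I^0=\rho_IZ_I$ and set all other data to zero. Then $\int\Psi[\psi^0]\,\dd v=Z$.

Each $e_I[\psi^0]$ is supported in $(a,b)$. Apply \eqref{eq:moments} to $v^je_I$, which has weight $w_I-j$. Its integral is zero for $0\leq j<w_I-2$, and equals $(\sK Z)_I=0$ for $j=w_I-2$. Hence $e_I[\psi^0]\in\mathscr F_{w_I}$ for all $I$.

\emph{Step 3: solving to all orders in $u$.} For $\delta g=0$, equations \eqref{eq:wave} and \eqref{eq:box} give
\[
 e_{\alpha,n}=-2\partial_v\psi_{\alpha,n+1}+\sum_{w_\beta>w_\alpha}c_{\alpha\beta}\,\psi_{\beta,n+1}+\big(\text{terms in }\psi_{\beta,k},\ k\leq n\big).
\]
The restriction on the sum follows from \eqref{eq:cut}. Set $\psi^1_{\alpha,0}=0$ and solve $e_I[\psi^1]=-e_I[\psi^0]$ recursively, first in increasing $n$ and then in decreasing $w_\alpha$. Each step prescribes $\partial_v\psi^1_{\alpha,n+1}\in\mathscr F_{w_\alpha-n}$. By Step 1, there is a solution with $\psi^1_I\in\mathscr F_{w_I}$ for all $I$.

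\emph{Step 4: an exact solution.} By Borel's lemma, some smooth $\delta\varphi$ has data $\psi^0+\psi^1$. Its residual $\delta\mathcal E$ vanishes to infinite order on $\mathcal H$. Multiply the residual by a function with compact support in $\mathcal N$ that equals one near the cuts $0\leq v\leq b$. Split the result into smooth parts $r_-$ and $r_+$, supported in $u\leq0$ and $u\geq0$.

A normally hyperbolic operator on a globally hyperbolic spacetime has retarded and advanced Green operators. These give smooth solutions supported in the causal future and past of the source \cite{BGP}. Future-directed causal curves cannot pass from $u\leq0$ to $u>0$, and past-directed ones cannot pass from $u\geq0$ to $u<0$. So $G_{\rm ret}r_-$ and $G_{\rm adv}r_+$ each vanish on one side of $\mathcal H$, and hence to infinite order on it. Subtracting them from $\delta\varphi$ gives an exact solution of the matter equations near these cuts, with the same data. Its source $T_{ab}=\delta E_{ab}$ is conserved by the Noether identity.

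\emph{Step 5: the obstruction.} By Steps 1--3, every weight-one functional of $\psi^0+\psi^1$ vanishes at $v=a$ and $v=b$. Also, $\Psi[\psi^1]\in\mathscr F_2$ has zero integral. Integrating \eqref{eq:B} gives
\[
 -2\pi\int_a^bT_{vv}\,\dd v=\sB Z .
\]
If a generalised expansion exists, the left side is $\Theta(b)-\Theta(a)=0$.
\end{proof}

The criterion can also be checked in two settings with no restriction on the derivative interactions.

\medskip\noindent\textbf{Homogeneous horizons.}
Suppose that a compact group of background symmetries preserves $u$ and $v$ and acts transitively on $\mathcal C$, as in spherical symmetry. Let $\mathsf A$ be the group average. Its image is finite-dimensional, and $\sK$ acts there as a matrix $\sK_{\rm inv}$. By the uniqueness in Lemma~\ref{lem:reduce}, $\mathsf A\sK=\sK\mathsf A$ and $\int\sB\mathsf AZ\,\dd A=\int\sB Z\,\dd A$. If $\det\sK_{\rm inv}\neq0$, then $\mathsf x=\int\dd A\,\sB\,\sK_{\rm inv}^{-1}\mathsf A$ satisfies \eqref{eq:averaged}. For an arbitrary Lagrangian, Theorem~\ref{thm:entropy} therefore holds as soon as one finite determinant is non-zero.

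\medskip\noindent\textbf{Effective field theories.}
Suppose that the Lagrangian and background are formal power series in a length $\ell$, and that the leading operator $\sK^{(0)}$ is invertible. The bundle $\mathbb V$ is the same at every order, so $\sK=\sK^{(0)}+O(\ell)$ has a formal inverse given by the Neumann series. Equations \eqref{eq:result} and \eqref{eq:S2} then hold to all orders in $\ell$, for arbitrary higher-derivative corrections.

\section{Light-ray focusing in bimetric gravity}\label{sec:bi}

As an example with a constrained higher-spin field, take the Hassan--Rosen theory \cite{HR}. It has Einstein--Hilbert terms for two metrics $g$ and $f$, and a potential chosen to remove the Boulware--Deser ghost. We regard $f$ as the matter field and write $M_g^2=1/8\pi G_g$ and $M_f^2=1/8\pi G_f$.

On a proportional background we can rescale $f$ so that $f=g$, with $G_{ab}+\Lambda g_{ab}=0$. Let $\mathcal G_{ab}$ be the linearisation of this tensor, and put $\gamma=\delta f-\delta g$. The linearised equations \cite{HSS1,HSS2} are equivalent to
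\begin{align}
 C_{ab}=M_g^2\,\mathcal G_{ab}[\delta g]+M_f^2\,\mathcal G_{ab}[\delta f]&=T_{ab},\label{eq:bi1}\\
 2\,\mathcal G_{ab}[\delta f]+\nu\,(\gamma_{ab}-g_{ab}\gamma^c{}_c)&=0 .\label{eq:bi2}
\end{align}
The second is the matter equation. The constant $\nu$ is fixed by the potential, and the Fierz--Pauli mass is $m_{\rm FP}^2=\nu(1+M_f^2/M_g^2)$. We take $\nu>0$.

Let $\vartheta[\delta f]$ be the first-order outgoing null expansion of the fixed cut $\mathcal C(v)$ in the metric $g+\delta f$. Write $\vartheta_f=\vartheta[\delta f]$ and $\vartheta_g=\vartheta[\delta g]$. Displacing a cut to $u=U(x)$ in the background changes its expansion by $\sL U$. Here $\sL=-D^iD_i+(\text{lower order})$ is the \emph{stability operator} \cite{AMS}, which is independent of $v$ by boost invariance.

The operator $\sL$ has a real eigenvalue $\lambda_0$ such that every eigenvalue has real part at least $\lambda_0$ \cite[Lemma~4.1]{AMS}. The horizon is called \emph{stable} if $\lambda_0\geq0$. This is a geometric property of its cuts, and it holds for Schwarzschild and subextremal Kerr \cite{BF}.

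\begin{theorem}\label{thm:bi}
\emph{(a)} A generalised expansion exists if and only if $-\nu$ is not an eigenvalue of $\sL$. In particular, one exists on every stable horizon for every $\nu>0$. It is given by
\begin{equation}\label{eq:biTheta}
 \Theta=\frac{\vartheta_g}{4G_g}+\frac{\nu\,(\sL+\nu)^{-1}\vartheta_f}{4G_f}.
\end{equation}
The hypersurface $u=-(\sL+\nu)^{-1}\vartheta_f$ is null for $f$. On solutions that settle down,
\begin{equation}\label{eq:biS}
 \delta S=\frac{\delta A_g}{4G_g}+\frac{\delta A_f}{4G_f},
\end{equation}
where $A_g$ is the $g$-area of $\mathcal C(v)$ and $A_f$ is the $f$-area of the corresponding cut of that hypersurface.

\emph{(b)} No local generalised expansion exists, for any $\nu>0$ and any such background.
\end{theorem}

\begin{proof}
To first order, a hypersurface $u=U(v,x)$ is null for $g+\delta f$ exactly when $2\partial_vU=-\delta f_{vv}$. Its expansion is $\vartheta_f+\sL U$. The linearised Raychaudhuri equation on it reads $\partial_v(\vartheta_f+\sL U)=-\mathcal G_{vv}[\delta f]$. Hence, for any $\delta f$,
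\begin{equation}\label{eq:Gvv}
 \mathcal G_{vv}[\delta f]\heq-\partial_v\vartheta_f+\tfrac12\sL\,\delta f_{vv}.
\end{equation}
Likewise $\mathcal G_{vv}[\delta g]\heq-\partial_v\vartheta_g$. The $vv$ component of \eqref{eq:bi2} becomes
\begin{equation}\label{eq:bivv}
 (\sL+\nu)\,\delta f_{vv}-2\partial_v\vartheta_f\heq0 .
\end{equation}
Comparison with \eqref{eq:B} and \eqref{eq:K} gives $\Psi=\delta f_{vv}$ and
\[
 \sK=\sL+\nu,\qquad \Pi=2\vartheta_f,\qquad \sB=-\pi M_f^2\sL,\qquad \Theta_*=2\pi\big(M_g^2\vartheta_g+M_f^2\vartheta_f\big).
\]
The operator $\sK$ has index zero, so it is invertible unless $-\nu$ is an eigenvalue of $\sL$. Theorem~\ref{thm:focus} then gives \eqref{eq:biTheta}.

By \eqref{eq:bivv}, $U=-(\sL+\nu)^{-1}\vartheta_f$ satisfies $2\partial_vU=-\delta f_{vv}$. The expansion of this null hypersurface is $\vartheta_f+\sL U=\nu(\sL+\nu)^{-1}\vartheta_f$. The two sides of \eqref{eq:biS} therefore have the same $v$-derivative. The background expansion along $\partial_u$ is proportional to $v$, so the displacement changes the area by a term linear in $vU$. This tends to zero because $U$ has weight one. Both sides thus tend to the final Wald entropy, to which each Einstein--Hilbert term contributes its own area. This proves \eqref{eq:biS}.

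For the non-existence statements, solve \eqref{eq:bi2} algebraically:
\begin{equation}\label{eq:solve}
 \delta g_{ab}=\delta f_{ab}+\frac2\nu\Big(\mathcal G_{ab}[\delta f]-\frac{g_{ab}}{D-1}\,\mathcal G^c{}_c[\delta f]\Big).
\end{equation}
The gauge condition $\delta g_{vv}\heq0$ is then \eqref{eq:bivv}. Any $\delta f$ that obeys \eqref{eq:bivv} therefore gives a solution, with source \eqref{eq:bi1}.

Choose $Z\in C^\infty(\mathcal C)$, and $\rho\in C_c^\infty(1,2)$ with $\int\rho\,\dd v=1$ and $\int v\rho\,\dd v=0$. Put $\delta f=\rho Z\,\dd v^2+\phi(v,x)\,g$, where $\phi=0$ for $v\leq1$ and
\[
 (D-2)\,\partial_v\phi=(\sL+\nu)Z\int_1^v\rho\,\dd v'-2\,\vartheta[\rho Z\,\dd v^2].
\]
Since $\vartheta[\phi g]=\frac12(D-2)\partial_v\phi$, equation \eqref{eq:bivv} holds. Equations \eqref{eq:bi1} and \eqref{eq:bi2} give
\[
 T_{vv}\heq-M_g^2\,\partial_v\vartheta_g-\tfrac12\nu M_f^2\rho Z .
\]
By \eqref{eq:moments} with $w=1$, the integral $\int\vartheta[\rho Z\,\dd v^2]\,\dd v$ is proportional to $\int v\rho\,\dd v$ and so vanishes.

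Let $\mathcal O\subset\mathcal C$ be an open set on which $(\sL+\nu)Z=0$. For $x\in\mathcal O$, the perturbation $\delta f$ vanishes outside $1\leq v\leq2$, and so does $\delta g$ by \eqref{eq:solve}. Yet
\begin{equation}\label{eq:obstruction}
 \int T_{vv}\,\dd v=-\tfrac12\nu M_f^2Z\quad\text{on }\mathcal O .
\end{equation}
If $-\nu$ is an eigenvalue, take $Z$ to be an eigenfunction and $\mathcal O=\mathcal C$. Every cut functional vanishes before and after the pulse, so \eqref{eq:obstruction} contradicts \eqref{eq:focus}. This completes (a).

For any $\nu$, the Dirichlet problem on a sufficiently small ball gives a non-zero local solution of $(\sL+\nu)Z=0$. Restrict it to a smaller ball $\mathcal O$ on which it is not identically zero, and extend it smoothly to $\mathcal C$. Every local functional vanishes on $\mathcal O$ before and after the pulse. The same contradiction proves (b).
\end{proof}

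Restricting to sources with $T_{vv}\geq0$ does not change these conclusions. For $\delta f=u^2v^2\dd v^2$, the only non-zero components of $\mathcal G[\delta f]$ on $\mathcal H$ are $\mathcal G_{ij}=-v^2h_{ij}$. Equation \eqref{eq:solve} then gives a solution with
\[
 \delta g_{ij}\heq-\frac{2v^2h_{ij}}{\nu(D-1)},\qquad T_{vv}\heq\frac{2(D-2)M_g^2}{\nu(D-1)}>0 .
\]
On a compact interval of $v$, every solution is therefore a difference of two with $T_{vv}>0$, and \eqref{eq:focus} is linear.

The higher-spin focusing condition would supply a local expansion, so (b) shows that it fails for the fields $(g,f)$. On Schwarzschild, $\sL1$ is a positive constant, and the choice $Z=1$ also violates the averaged condition $\int\mathcal P_2\,\dd A=0$ of \cite{YanHS}. Adding St\"uckelberg fields would let one gauge away $\delta f_{vv}$, but the gauge parameter is an integral along the generators. Freedom from the Boulware--Deser ghost thus does not imply the focusing condition in the two-metric theory, and horizon thermodynamics does not require it. The second law still assumes that the perturbation settles down, which excludes the growing modes of small bimetric black holes \cite{BaFa}. The focusing equation holds for those modes too.

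\medskip\noindent\textbf{A failure of focusing.}
On the horizon of de Sitter space with Hubble constant $H$, we have $\sL=-D^iD_i-(D-2)H^2$. Its eigenvalues are $(l-1)(l+D-2)H^2$ for $l=0,1,\dots$. The only exceptional positive value is therefore $\nu=(D-2)H^2$. At this value $m_{\rm FP}^2>(D-2)H^2$, so the massive graviton lies strictly above the Higuchi unitarity bound \cite{Higuchi}.

For any function $\sigma$, put $p_{ab}=\nabla_a\nabla_b\sigma+H^2\sigma g_{ab}$. This has the form of a partially massless gauge transformation \cite{DW}. Its first term is a diffeomorphism, and the conformal variation of the Einstein tensor gives
\[
 \mathcal G_{ab}[p]=-\tfrac12(D-2)H^2\,(p_{ab}-g_{ab}\,p^c{}_c).
\]
At the exceptional $\nu$, equations \eqref{eq:bi1} and \eqref{eq:bi2} are thus solved by
\[
 \delta g=0,\qquad \delta f=-p,\qquad T_{ab}=\tfrac12\nu M_f^2\,(p_{ab}-g_{ab}\,p^c{}_c).
\]
Let $X$ be the null embedding coordinate that equals $v$ on $\mathcal H$. It obeys $\nabla_a\nabla_bX=-H^2Xg_{ab}$. Take $\sigma=\sigma(X)$, with $\sigma=0$ for $X\leq1$ and with $\sigma''\geq0$ non-zero and supported in $(1,2)$. Then
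\[
 p_{ab}=\sigma''\,\nabla_aX\nabla_bX+H^2(\sigma-X\sigma')\,g_{ab}.
\]
The source obeys the NEC everywhere and in every null direction, and $T_{vv}\heq\frac12\nu M_f^2\sigma''$.

The perturbation vanishes before the pulse. After it, $\delta f$ is a constant multiple of $g$, which is stationary. Every weight-one cut functional therefore vanishes on both sides of the pulse. If it is non-increasing, it vanishes throughout. Positive null energy crosses this horizon without any focusing, so the hypothesis of Theorem~\ref{thm:focus} cannot be dropped.

\section{Outlook}\label{sec:outlook}

The results above are linear in the perturbation, and they assume compact cuts and finitely many fields. In bimetric gravity, the correction to the entropy moves the cut onto the horizon of the second metric. It would be useful to find a similar geometric meaning for $v\,\sX\Pi$ in general, since that could guide an extension to second order. For massless higher-spin fields, gauge symmetry can give $\sK$ an infinite-dimensional kernel. Theorem~\ref{thm:focus} still applies, but its criterion must then be checked model by model. Infinite towers would also require control of $\sK^{-1}$ as the spin grows.

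\end{document}
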